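\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitionalpha}[theoremalpha]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\title{Principalization by blow-ups of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonzero ideal sheaf on a smooth quasi-projective variety of
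characteristic zero can be principalized by blowing up smooth complete
intersections of two divisors.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that a single, very restricted kind of centre is enough
for Hironaka's principalization theorem. As a consequence, every birational
modification of a smooth quasi-projective variety is dominated by a sequence of
blow-ups each of which separates two divisors meeting transversally.

Let $X$ be a smooth variety over a field of characteristic zero and let $\I$ be
a nonzero ideal sheaf on $X$. By Hironaka's theorem \cite{Hironaka}, a finite
sequence of blow-ups along smooth centres turns $\I$ into the ideal of a divisor
with simple normal crossing support. The centres are dictated by the
singularities of $\I$. They can have any codimension, and nothing is known in
advance about their global equations. At the other extreme are the following
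blow-ups.

\begin{definitionalpha}
A blow-up of a smooth variety is \emph{elementary} if its centre is smooth of
codimension two and is the scheme-theoretic intersection of two effective
Cartier divisors.
\end{definitionalpha}

If the divisors are $\{a=0\}$ and $\{b=0\}$, the blow-up is the smooth
hypersurface $\{ua=vb\}$ in the projectivization of a sum of two line bundles.
The question we settle is whether elementary blow-ups suffice to principalize
every ideal.

For monomial ideals the answer is classical. De Concini and Procesi \cite{DCP}
proved that every toric modification of a smooth toric variety is dominated by
a sequence of blow-ups of invariant subvarieties of codimension two, and Goward
\cite{Goward} principalized in the same way any ideal generated by monomials in
the components of a simple normal crossing divisor. See \cite{Bakhtary} for
recent work on the choice of centres in the toric setting. In these results the
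divisors to be separated are given from the start.

For a general ideal there are no such divisors, and the question has content
even for the ideal of a smooth subvariety $Z$. When $2\dim Z\geq\dim X$, there
may be no smooth divisor containing $Z$ at all. The closest earlier result that
we know is due to Koll\'ar and Voisin \cite{KV}. For smooth projective
$Z\subset X$ with $4\dim Z<\dim X$, they construct a sequence of blow-ups along
smooth complete intersections, of various codimensions, and a complete
intersection on the last model which pushes forward to $Z$. This is the main
geometric step in their theorem on smoothing algebraic cycles.

Our result applies to arbitrary ideals and has no hypothesis on dimensions.

\begin{theoremalpha}\label{thm:main}
Let $X$ be a smooth quasi-projective variety over a field of characteristic
zero, and let $\I\subset\OO_X$ be a nonzero ideal sheaf. There is a sequence of
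elementary blow-ups
\[
\widetilde X=X_m\longrightarrow X_{m-1}\longrightarrow\dots\longrightarrow X_0=X
\]
such that $\I\cdot\OO_{\widetilde X}$ is the ideal of a divisor with simple
normal crossing support.
\end{theoremalpha}

The proof takes Hironaka's theorem as input and replaces his blow-ups one at a
time. As in \cite{KV}, we improve a centre by first blowing up smaller
subvarieties. These are the singular loci of general hypersurfaces containing
the centre, which were studied by Kleiman and Altman \cite{KA}. The main
difficulty is that every replacement disturbs all the later centres. We control
the disturbance by keeping the coefficients of the hypersurfaces as variables.
It then becomes a semistable morphism, in the sense of Abramovich and Karu
\cite{AK}. The principle that a principalization should be pulled back along
logarithmically smooth morphisms is central to the work of Abramovich, Temkin
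and W\l odarczyk \cite{ATW}. The case we need is proved here directly.

Section~\ref{sec:strategy} sets up the notation and explains the plan. In
Section~\ref{sec:towers} we deduce Theorem~\ref{thm:main} and its corollaries
from a statement about a single blow-up, which is proved in
Section~\ref{sec:single}.

\section{Strategy and overview}\label{sec:strategy}

We work over a field $k$ of characteristic zero. Varieties are integral and,
unless we say otherwise, quasi-projective. Smooth closed subschemes have pure
codimension, but may be disconnected or empty. A simple normal crossing (snc)
divisor is reduced and has smooth components. Its \emph{strata} are the
connected components of the intersections of its components.

A smooth subscheme $Z\subset X$ has \emph{normal crossings} with an snc divisor
$D$ if, at each closed point of $Z$, there is a regular system of parameters
such that $Z$ and each component of $D$ through the point are cut out by some
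of the parameters. Let $\pi:X'\to X$ be the blow-up of such a $Z$. The union
$D'$ of $\pi^{-1}(D)$ and the exceptional divisor is an snc divisor, which we
call the \emph{transform} of $D$. Thus the transform of $D=0$ is the
exceptional divisor. If $Z$ is a disjoint union of strata of $D$, then
\begin{equation}\label{eq:logetale}
\pi^*\Omega_X(\log D)=\Omega_{X'}(\log D').
\end{equation}

Consider first the origin in $\A^3$. We blow up the line $\{x=y=0\}$, and then
the intersection of the exceptional divisor with $\{z=0\}$. The result is not
$\Bl_0\A^3$, but its blow-up along the strict transform of the line. Elementary
blow-ups therefore overshoot. If the line is general, however, the extra centre
is in general position with respect to whatever we wish to do next. To exploit
this we let all choices vary in a family. Fix an integer $n\geq1$.

\begin{definition}
A \emph{family} is a smooth variety $Y$ with a dominant morphism to an open
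subset $P$ of an affine space, such that $\dim Y=n+\dim P$. An
\emph{elementary modification} of a family is a finite composition of
operations of the following two types:
\begin{enumerate}
\item replacing $Y\to P$ by $Y\times_PP'\to P'$, where $P'$ is a nonempty open
subset of $P\times\A^M$ for some $M\geq0$;
\item an elementary blow-up of $Y$.
\end{enumerate}
\end{definition}

A closed subset of $Y$ of codimension greater than $n$ does not dominate $P$,
so it can be removed by an operation of type (1).

Let $f:Y\to X$ be a dominant morphism of smooth varieties, and let $F\subset Y$
and $D\subset X$ be snc divisors with $\Supp f^*D\subset F$. We say that $f$ is
\emph{log smooth for $(F,D)$} if the map of vector bundles
\[
f^*\Omega_X(\log D)\longrightarrow\Omega_Y(\log F)
\]
is injective on every fibre. All differentials are taken over $k$, even when
$Y$ is a family.

\begin{definition}
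The morphism $f$ is \emph{semistable over $D$} if $f^*D$ is an snc divisor (in
particular, reduced) and $f$ is log smooth for $(f^*D,D)$.
\end{definition}

If $f$ is log smooth for $(F,D)$ and $f^*D$ is reduced, then $f$ is semistable
over $D$, because the map above factors through $\Omega_Y(\log f^*D)$.

\begin{lemma}\label{lem:ss}
Let $f:Y\to X$ be a dominant morphism of smooth varieties and let $D\subset X$
be an snc divisor.
\begin{enumerate}
\item Let $y\in Y$ be a closed point, and let $x_1,\dots,x_d$ be regular
parameters at $f(y)$ with $D=\{x_1\cdots x_s=0\}$. Then $f$ is semistable over
$D$ near $y$ if and only if there are regular parameters $u_j$ at $y$ and
disjoint nonempty sets $J_1,\dots,J_d$ such that
\[
f^*x_a=\prod_{j\in J_a}u_j\ \text{ for all }a,\qquad |J_a|=1\ \text{ for }a>s.
\]
\item Let $D^+\geq D$ be an snc divisor. Then $f$ is semistable over $D$ if and
only if it is semistable over $D^+$ and every component of $D^+-D$ has smooth
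pull-back.
\item Suppose that $f$ is log smooth for $(F,D)$ and that $f^*D$ is reduced. If
$g:Y'\to Y$ is semistable over a divisor $K\leq F$, then $f\circ g$ is
semistable over $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A morphism of the given form is visibly semistable. Conversely, since
$f^*D$ is snc, we can write $f^*x_a=\prod_{j\in J_a}u_j$ for $a\leq s$, after
absorbing units. For $a>s$ the forms $f^*dx_a$ have no residues. Their
independence in the fibre of $\Omega_Y(\log f^*D)$ at $y$ therefore means that
they are independent on the stratum of $f^*D$ cut out by the $u_j$. Hence the
$u_j$ and the $f^*x_a$ with $a>s$ are part of a regular system of parameters.

(2) Apply (1) with parameters adapted to $D^+$. The pull-back of $\{x_a=0\}$ is
smooth at $y$ exactly when $|J_a|=1$.

(3) By (2), $g$ is semistable over $F$. So $f\circ g$ is log smooth for
$(g^*F,D)$, and $(f\circ g)^*D\leq g^*F$ is reduced.
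\end{proof}

We need an intermediate class between complete intersections and arbitrary
smooth subschemes.

\begin{definition}
A \emph{centre} on a smooth variety $X$ is a pair $(Z,V)$ of one of two kinds.
\begin{itemize}
\item It is \emph{plain} if $V=0$ and $Z$ is smooth of codimension at least two.
\item It is \emph{special} if $V$ is a smooth divisor and $Z$ is a smooth
divisor in $V$ which is the zero scheme of a section $s\in H^0(V,L|_V)$, where
$L$ is a line bundle on $X$.
\end{itemize}
The centre is \emph{adapted} to an snc divisor $D$ if $V\leq D$, if $Z$ has
normal crossings with $D$ and if, in the special case, no component of $Z$ lies
in $D-V$.
\end{definition}

The section $s$ is not assumed to extend to $X$.

\begin{definition}
A centre $(Z,V)$ on a family $X$ is \emph{realizable} if some elementary
modification $Y\to X$ factors through a morphism $Y\to\Bl_ZX$ which is
semistable over the transform of $V$.
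\end{definition}

The heart of the paper is the following statement.

\begin{theorem}\label{thm:real}
Every centre on every family is realizable.
\end{theorem}

Semistability is what makes the replacement process terminate. A later centre
may break into several pieces under a semistable morphism. These pieces do not
break up again while we realize them one after another, as we show next.

\section{Construction of the principalization}\label{sec:towers}

We begin by describing the pull-back of one blow-up.

\begin{lemma}\label{lem:split}
Let $f:Y\to X$ be semistable over $D$, and let $(Z,V)$ be a centre of
codimension $r$ adapted to $D$. Put $X'=\Bl_ZX$ and let $D'$ be the transform
of $D$. The irreducible components of $f^{-1}(Z)$ are smooth of codimension
$r$. Partition them into smooth closed subschemes $Z_1,\dots,Z_m$. Starting
from $Y_0=Y$ and $F_0=f^*D$, let $Y_l\to Y_{l-1}$ be the blow-up of the strict
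transform of $Z_l$, and let $F_l$ be the transform of $F_{l-1}$. Let
$G_l\subset Y_l$ be the sum of the pull-backs of the first $l$ exceptional
divisors, and let $\varepsilon_l$ be its equation.
\begin{enumerate}
\item For $i>l$, the strict transform of $Z_i$ in $Y_l$ is smooth, has normal
crossings with $F_l$, and has no component in $G_l$. The divisor $G_l$ is
reduced, and $\I_Z\cdot\OO_{Y_l}\subset\OO_{Y_l}(-G_l)$.
\item The map $Y_m\to X$ lifts to a morphism $f':Y_m\to X'$ which is semistable
over $D'$, and $f'^*D'=F_m$.
\item Suppose that the centre is special, and write $f^*V=V_1+\dots+V_m$ with
each $V_i$ smooth. Then we may take $Z_i=V_i\cap f^{-1}(Z)$. For $i>l$ the
pull-back of $V_i$ to $Y_l$ is smooth, and the strict transform of $Z_i$ is the
zero scheme of $s/\varepsilon_l$ on it. They form a special centre adapted to
$F_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
All assertions are local on $X$, and are clear over $X\setminus Z$. We may
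therefore assume that $\I_Z=(x_1,\dots,x_r)$ and that
$D^+=D\cup\{x_1\cdots x_r=0\}$ is snc. By Lemma~\ref{lem:ss}(2), $f$ is
semistable over $D^+$. Put
\[
F^+=f^*D^+,\qquad T_a=f^*\{x_a=0\}\quad(1\leq a\leq r).
\]
The $T_a$ are reduced and have no common components, and
$\I_Z\cdot\OO_Y=\sum_a\OO_Y(-T_a)$. So the components of $f^{-1}(Z)$ are the
strata of $F^+$ obtained by intersecting one component of each $T_a$. They are
smooth of codimension $r$.

Blow up a disjoint union $S$ of such strata. Each component of $S$ lies in
exactly one component of each $T_a$, and in no other component of $F^+$. Hence
$T_a$ pulls back to its strict transform $T_a'$ plus the exceptional divisor,
while the remaining components of $F^+$ pull back to their strict transforms.
A stratum of codimension $r$ lies in exactly $r$ components of an snc divisor,
so no component of $\bigcap_aT_a'$ lies in the exceptional divisor. The
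components of $\bigcap_aT_a'$ are thus the strict transforms of the components
of $\bigcap_aT_a$ which are not in $S$.

We can now repeat the argument. If $F_l^+$ is the iterated transform of $F^+$
and $T_a^{(l)}$ is the strict transform of $T_a$ in $Y_l$, we obtain
\[
\I_Z\cdot\OO_{Y_l}=\OO_{Y_l}(-G_l)\cdot\sum_a\OO_{Y_l}\bigl(-T_a^{(l)}\bigr),
\]
and the remaining centres are disjoint unions of strata of $F_l^+$, formed from
one component of each $T_a^{(l)}$. This proves (1).

For $l=m$ the $T_a^{(m)}$ have empty intersection. So
$\I_Z\cdot\OO_{Y_m}=\OO_{Y_m}(-G_m)$, and $f'$ exists. Under $f'$ the
exceptional divisor pulls back to $G_m$, and the strict transform of
$\{x_a=0\}$ pulls back to $T_a^{(m)}$. It follows that $f'^*D'=F_m$ and
$f'^*(D^+)'=F_m^+$. By \eqref{eq:logetale}, applied on both sides, $f'$ is log
smooth for $(F_m^+,(D^+)')$, hence semistable over $(D^+)'$. If $\{x_a=0\}$ is
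not a component of $D$, then $T_a$ is smooth, and so is $T_a^{(m)}$.
Lemma~\ref{lem:ss}(2) now gives (2).

In the special case we may take $V=\{x_1=0\}$ and $s=x_2|_V$ up to a unit, and
$\{x_2=0\}$ is not a component of $D$. Thus $T_2$ is smooth and
$Z_i=V_i\cap T_2$. For $i>l$, the divisor $V_i$ contains no component of the
first $l$ centres, so its pull-back is its strict transform. The strict
transform of $Z_i$ is cut out on it by $T_2^{(l)}=\{x_2/\varepsilon_l=0\}$.
Since $T_2^{(l)}$ has no component in $F_l$, this proves (3).
\end{proof}

A \emph{tower} is a sequence of smooth varieties $X_N\to\dots\to X_0$ with snc
divisors $D_i\subset X_i$, such that $X_{i+1}$ is the blow-up of a centre
adapted to $D_i$, and $D_{i+1}$ contains the transform of $D_i$. The next
proposition is stated in a conditional form because it is also used in the
inductive proof of Theorem~\ref{thm:real}.

\begin{proposition}\label{prop:tower}
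Let $r\geq2$. Assume that, on every family, all special centres and all plain
centres of codimension at least $r$ are realizable. Let $X_N\to\dots\to X_0$ be
a tower with centres of these types, where $X_0$ is a family. Then some
elementary modification of $X_0$ factors through a morphism to $X_N$ which is
semistable over $D_N$.
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. So let $Y\to X_0$ be an
elementary modification which factors through a morphism $f:Y\to X_{N-1}$
semistable over $D_{N-1}$. Apply Lemma~\ref{lem:split} to $f$ and the last
centre, using the partition in (3) if this centre is special. In the notation
of that lemma, let $K_l=G_l$ in the plain case. In the special case, let $K_l$
be the sum of $G_l$ and the strict transforms of $V_1,\dots,V_l$. In both cases
$K_l\leq F_l$.

We claim that for every $l\leq m$ some elementary modification $T\to Y$ factors
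through a morphism $g:T\to Y_l$ which is semistable over $K_l$. For $l=0$ we
take $T=Y$. Suppose that $g$ has been found for some $l<m$, and let $(C,W)$ be
the centre of $Y_{l+1}\to Y_l$. Here $W$ is zero or the pull-back of $V_{l+1}$.
This centre is adapted to $K_l+W$, whose transform is $K_{l+1}$, and no
component of $C$ or $W$ lies in $K_l$. By Lemma~\ref{lem:ss}(1), the schemes
$g^{-1}(C)$ and $g^*W$ are smooth. They form a centre on $T$ of the same kind
and codimension as $(C,W)$. Let $T^\sharp$ be its blow-up.

By Lemma~\ref{lem:ss}(2), $g$ is semistable over $K_l+W$. We apply
Lemma~\ref{lem:split} to $g$, with the partition of $g^{-1}(C)$ into a single
piece. It gives a morphism $h:T^\sharp\to Y_{l+1}$ which is semistable over
$K_{l+1}$, and $h^*K_{l+1}$ contains the transform of $g^*W$. By assumption,
some elementary modification $T'\to T$ factors through a morphism
$T'\to T^\sharp$ which is semistable over that transform. The composite
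$T'\to Y_{l+1}$ is semistable over $K_{l+1}$ by Lemma~\ref{lem:ss}(3). This
proves the claim.

Take $l=m$. By Lemmas~\ref{lem:split}(2) and~\ref{lem:ss}(3), the composite
$T\to Y_m\to X_N$ is semistable over the transform of $D_{N-1}$. It is then
semistable over $D_N$ by Lemma~\ref{lem:ss}(2).
\end{proof}

We now assume Theorem~\ref{thm:real} and prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=\dim X$, and regard $X$ as a family over a point. Hironaka's
principalization theorem (\cite{Hironaka}, see also \cite[Chapter~3]{Kollar})
provides a tower $X_N\to\dots\to X_0=X$ with plain centres such that
$\I\cdot\OO_{X_N}$ is the ideal of a divisor supported on $D_N$. (Centres of
codimension one only enlarge the divisors $D_i$.) By Theorem~\ref{thm:real} and
Proposition~\ref{prop:tower}, some elementary modification $Y\to X$ factors
through a morphism to $X_N$ which is semistable over $D_N$. Hence
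$\I\cdot\OO_Y$ is the ideal of a divisor supported on an snc divisor $F$.

Blow-ups commute with flat base change, so we can perform all the operations of
type (1) first. Thus $Y$ is obtained from $X\times P$ by elementary blow-ups,
for some open subset $P$ of an affine space. By generic smoothness we may
shrink $P$ so that all the intermediate varieties, all the centres and all the
strata of $F$ are smooth over $P$. Since $k$ is infinite, there is a point
$p\in P(k)$.

Each blow-up now commutes with restriction to the fibre over $p$. The fibre of
its centre is either empty, or smooth of codimension two and cut out by the
restrictions of the two given divisors. So $\widetilde X=Y_p\to X$ is a
sequence of elementary blow-ups. The divisor $F|_{\widetilde X}$ is snc, and
$\I\cdot\OO_{\widetilde X}$ is the ideal of a divisor supported on it.
\end{proof}

In particular, sequences of elementary blow-ups are cofinal among all
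modifications.

\begin{corollary}
Let $X$ be a smooth quasi-projective variety.
\begin{enumerate}
\item For every proper birational morphism $X'\to X$, not necessarily
projective, some sequence of elementary blow-ups $\widetilde X\to X$ factors
through $X'$.
\item Every rational map from $X$ to a complete variety becomes a morphism
after a sequence of elementary blow-ups.
\end{enumerate}
\end{corollary}

\begin{proof}
By Chow's lemma we may assume in (1) that $X'\to X$ is projective. It is then
the blow-up of an ideal \cite[Theorem~II.7.17]{Hartshorne}, to which we apply
Theorem~\ref{thm:main}. For (2), apply (1) to the closure of the graph.
\end{proof}

We also obtain a presentation of cycles of the kind used in \cite{KV}, for
subvarieties of any dimension and with any singularities.

\begin{corollary}
Let $Z$ be a closed subvariety of codimension $r\geq1$ in a smooth
quasi-projective variety $X$. There are a sequence of elementary blow-ups
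$\pi:\widetilde X\to X$ and an effective divisor $E$ on $\widetilde X$ such
that $[Z]=(-1)^{r-1}\pi_*(E^r)$ in the integral Chow group of $X$.
\end{corollary}

\begin{proof}
Choose $\pi$ with $\I_Z\cdot\OO_{\widetilde X}=\OO_{\widetilde X}(-E)$. By the
birational invariance of Segre classes, $(-1)^{r-1}\pi_*(E^r)$ is the
top-dimensional term of $s(Z,X)$. This term is $[Z]$, because $X$ is smooth
\cite[\S\S4.2--4.3]{Fulton}.
\end{proof}

\begin{rmk}
Two familiar features of principalization cannot be kept. Let $\I$ be the ideal
of a point of $\PP^n$, with $n\geq3$. No centre of codimension two lies in the
zero set of $\I$, and none is invariant under the stabilizer of the point. So
the sequence in Theorem~\ref{thm:main} cannot in general be an isomorphism
where $\I$ is trivial, nor can it be equivariant.
\end{rmk}

\section{Realizing a single blow-up}\label{sec:single}

It remains to prove Theorem~\ref{thm:real}. We treat special centres directly,
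and then plain centres by descending induction on the codimension.

A special centre would be a complete intersection if its equation $s$ extended
from $V$ to $X$. A multiple of $s$ does extend, and the following construction
removes the zeros of the extra factor.

\begin{proposition}\label{prop:special}
Every special centre $(Z,V)$ on a family $X$ is realizable.
\end{proposition}

\begin{proof}
Let $s\in H^0(V,L|_V)$ define $Z$. Cover $X$ by finitely many affine open sets
$\{b_\alpha\neq0\}$, where the $b_\alpha$ are sections of an ample line bundle.
On each of these sets $s$ lifts to a section of $L$. Taking a sufficiently high
common power of the $b_\alpha$, we obtain sections $p_\alpha$ which generate a
line bundle $A$, and sections $q_\alpha\in H^0(X,L\otimes A)$ with
$q_\alpha|_V=p_\alpha s$. Adjoin parameters $t_{i\alpha}$ for $1\leq i\leq n$,
and put
\[
a_i=\sum_\alpha t_{i\alpha}p_\alpha,\qquad
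\sigma_i=\sum_\alpha t_{i\alpha}q_\alpha,\qquad A_i=\{a_i=0\}.
\]
Then $\sigma_i|_V=a_is$. Where $A$ is trivialized, the map
$(x,t)\mapsto(x,a_1,\dots,a_n)$ is smooth. Hence $V+\sum A_i$ is snc, and the
projection to $X$ is log smooth for $(V+\sum A_i,V)$. The intersection
$V\cap A_1\cap\dots\cap A_n$ has codimension $n+1$, and we remove it by
shrinking the parameter space.

Set $V_1=V$. For $i=1,\dots,n$ in turn, blow up the intersection of $V_i$ with
the pull-back of $A_i$, and call the exceptional divisor $V_{i+1}$. These are
elementary blow-ups along unions of strata. The divisor $V_{i+1}$ lies over
$V\cap A_1\cap\dots\cap A_i$, so $V_{n+1}$ is empty. Let $f:Y\to X$ be the
resulting elementary modification. From now on $V_i$ and $A_i'$ denote the
strict transforms in $Y$, and $v_i$ and $a_i'$ are their equations. If $v$ is
the equation of $V$, then
\[
v=v_1\cdots v_n,\qquad a_i=a_i'\,v_{i+1}\cdots v_n,\qquad
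V_i\cap A_i'=\emptyset.
\]
In particular $f^*V$ is reduced, so $f$ is semistable over $V$ by
\eqref{eq:logetale}.

Apply Lemma~\ref{lem:split} with $D=V$ and $Z_i=V_i\cap f^{-1}(Z)$. It gives
blow-ups $Y_n\to\dots\to Y_0=Y$ and a morphism $Y_n\to\Bl_ZX$ which is
semistable over the transform of $V$. We only have to show that each
$Y_i\to Y_{i-1}$ with nonempty centre is elementary.

Near a point of $V$, trivialize the line bundles and lift $s$ to a function $c$
on $X$, so that $\I_Z=(v,c)$. Then $\sigma_i=a_ic+vb$ for some function $b$.
On $Y_{i-1}$, the function $c$ is divisible by $\varepsilon_{i-1}$ by
Lemma~\ref{lem:split}(1). So is $v_1\cdots v_{i-1}$, because the $l$-th centre
lies in the pull-back of $V_l$. Therefore
\[
\tau_i:=\frac{\sigma_i}{\varepsilon_{i-1}\,v_{i+1}\cdots v_n}
=a_i'\,\frac{c}{\varepsilon_{i-1}}
+v_i\,\frac{v_1\cdots v_{i-1}}{\varepsilon_{i-1}}\,b
\]
is regular over a neighbourhood of $V$. Over $X\setminus V$ its denominator is
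a unit. Thus $\tau_i$ is a global section of a line bundle on $Y_{i-1}$.

On $\{v_i=0\}$ the section $\tau_i$ restricts to $a_i's/\varepsilon_{i-1}$, and
$a_i'$ has no zeros there. By Lemma~\ref{lem:split}(3), the centre of
$Y_i\to Y_{i-1}$ is the scheme $\{v_i=\tau_i=0\}$, as required.
\end{proof}

Now let $Z\subset X$ be a plain centre of codimension $r$. We will construct a
tower which dominates $\Bl_ZX$, and whose centres are special or of codimension
greater than $r$. Choose a line bundle $L$ and sections $s_1,\dots,s_q$ which
generate $\I_Z\otimes L$. On $X_0=X\times\A^{rq}$ put
\[
Z_0=Z\times\A^{rq},\qquad D_0=0,\qquad
H_j=\sum_{\alpha=1}^q t_{j\alpha}s_\alpha\quad(1\leq j\leq r).
\]
The first half of the tower uses the $H_j$ to place $Z$ in a smooth flag. We
say that a smooth subscheme is \emph{transversal} to an snc divisor if it has
normal crossings with the divisor and has no component inside it.

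\begin{lemma}\label{lem:flag}
There is a tower $X_r\to\dots\to X_0$, with plain centres of codimension
greater than $r$, such that each $X_j$ contains smooth subschemes
\[
X_j=V_0\supset V_1\supset\dots\supset V_j\supset Z_j
\]
of codimensions $0,1,\dots,j$ and $r$ with the following properties.
\begin{enumerate}
\item They are all transversal to $D_j$.
\item For $1\leq i\leq j$, the scheme $V_i$ is the zero scheme in $V_{i-1}$ of
a section of the restriction of a line bundle on $X_j$.
\item $\I_Z\cdot\OO_{X_j}=\I_{Z_j}\cdot\OO_{X_j}(-D_j)$.
\end{enumerate}
These data are canonically determined by $X_0$, $Z_0$ and the divisors of
$H_1,\dots,H_j$, and their formation commutes with smooth pull-back.
\end{lemma}

\begin{proof}
Suppose that $X_{j-1}$ has been constructed. The parameters $t_{j\alpha}$ have
not yet been used, so all the data on $X_{j-1}$ are products with the affine
space of these parameters. Let $\delta$ be the equation of $D_{j-1}$. By (3),
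the sections $s_\alpha/\delta$ generate $\I_{Z_{j-1}}\otimes L(-D_{j-1})$. Let
$h$ be the restriction of $H_j/\delta$ to $V_{j-1}$, let $Q\subset V_{j-1}$ be
its zero scheme, and let $W$ be the reduced singular locus of $Q$.

We define $X_j$ as the blow-up of $W$, and $D_j$ as the transform of $D_{j-1}$.
The new subschemes $V_1,\dots,V_{j-1},V_j,Z_j$ are the strict transforms of
$V_1,\dots,V_{j-1},Q,Z_{j-1}$. This recipe is canonical and commutes with
smooth pull-back. We check its properties locally.

Away from $Z_{j-1}$, some $s_\alpha/\delta$ is a unit, and $H_j/\delta$ can
replace $t_{j\alpha}$ as a coordinate. There $Q$ is smooth and transversal to
$D_{j-1}$, and nothing is blown up.

Near a point of $Z_{j-1}$, choose generators $x_1,\dots,x_r$ of its ideal such
that $V_i=\{x_1=\dots=x_i=0\}$ for $i<j$, and such that $x_j,\dots,x_r$ are
among the $s_\alpha/\delta$. Expressing the other $s_\alpha/\delta$ in terms of
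these generators, we find
\[
h=y_jx_j+\dots+y_rx_r\quad\text{on }V_{j-1},
\]
where $y_j,\dots,y_r$ can replace $r-j+1$ of the $t_{j\alpha}$ as coordinates.
By (1), the functions $x_1,\dots,x_r,y_j,\dots,y_r$ and the local equations of
the components of $D_{j-1}$ have independent differentials. Hence
\[
W=\{x_1=\dots=x_r=y_j=\dots=y_r=0\}
\]
is smooth of codimension $2r-j+1>r$, and is transversal to $D_{j-1}$.

The blow-up is thus pulled back from the blow-up of the origin in the affine
space with coordinates $(x,y)$, by a map which is smooth, also on every stratum
of $D_{j-1}$. In that affine space $V_1,\dots,V_{j-1}$ and $Z_{j-1}$ are linear
subspaces, and $Q$ is the cone over a smooth quadric (two points, if $j=r$).
Their strict transforms are smooth and transversal to the exceptional divisor.
This gives (1).

Let $e$ be the equation of the exceptional divisor. For $i<j$, the new $V_i$ is
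cut out in the new $V_{i-1}$ by the old section divided by $e$, and $V_j$ is
cut out in $V_{j-1}$ by $h/e^2$. This gives (2). Finally,
$\I_{Z_{j-1}}\cdot\OO_{X_j}=e\,\I_{Z_j}$, and $D_j$ has equation $e\delta$.
This gives (3).
\end{proof}

On $X_r$, the subschemes $Z_r\subset V_r$ are smooth of the same codimension.
So $Z_r$ is a union of connected components of $V_r$. The second half of the
tower principalizes the members of the flag, beginning with the largest.

\begin{lemma}\label{lem:down}
There is a tower with special centres which starts from $(X_r,D_r+V_1)$ and
ends with a pair $(X^*,D^*)$, such that $\I_Z\cdot\OO_{X^*}$ is the ideal of a
reduced divisor contained in $D^*$. It is canonically determined by the flag
and $D_r$, and its formation commutes with smooth pull-back.
\end{lemma}

\begin{proof}
Put $\Delta_1=V_1$. For $i=2,\dots,r$ in turn, blow up the scheme-theoretic
preimage $C_i$ of $V_i$, and let $\Delta_i$ be the exceptional divisor. At each
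step the new snc divisor is the transform of the previous one.

Near a point of $V_i\subset X_r$, choose coordinates such that
$V_l=\{x_1=\dots=x_l=0\}$ for $l\leq i$, and such that $D_r$ is cut out by
other coordinates. The blow-ups of $C_2,\dots,C_{i-1}$ involve only
$x_1,\dots,x_{i-1}$, and after them the preimage of $V_{i-1}$ is the smooth
divisor $\Delta_{i-1}$. Hence $C_i=\Delta_{i-1}\cap\{x_i=0\}$, where $x_i$ is
still a coordinate, independent of the equations of the snc divisor. So $C_i$
is smooth of codimension two, has normal crossings with the snc divisor, and
lies in none of its components outside $\Delta_{i-1}$. It is cut out in
$\Delta_{i-1}$ by the pull-back of the section in Lemma~\ref{lem:flag}(2). Thus
$(C_i,\Delta_{i-1})$ is an adapted special centre.

At the end, the preimage of $Z_r$ is a union of connected components of
$\Delta_r$. The pull-back of $D_r$ is reduced and shares no component with
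$\Delta_r$, because no centre has a component inside it. We conclude by
Lemma~\ref{lem:flag}(3).
\end{proof}

Let $E$ be the exceptional divisor of $\Bl_ZX$. By Lemma~\ref{lem:down}, the
map $X^*\to X$ lifts to a morphism $\rho:X^*\to\Bl_ZX$, and $\rho^*E\leq D^*$
is reduced. The next lemma is the reason for keeping the $t_{j\alpha}$ as
variables.

\begin{lemma}\label{lem:logsmooth}
The morphism $\rho$ is log smooth for $(D^*,E)$.
\end{lemma}

\begin{proof}
Consider first the model case where $X=\A^r$, $Z$ is the origin, and the
$s_\alpha$ are the coordinates $x_1,\dots,x_r$. Then $X_0$ is
$M_0=\A^r\times\Mat_{r\times r}$, and the $H_j$ are the entries of the vector
$tx$. The group $\GL_r$ acts on $M_0$ by
\[
g\cdot(x,t)=(gx,tg^{-1}).
\]
This action preserves $Z_0$ and each $H_j$. Since the construction is
canonical, the action lifts to the last variety $M^*$ of the tower and
preserves its snc divisor, and $M^*\to\Bl_0\A^r$ is equivariant.

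The vector fields of the action generate the logarithmic tangent bundle of
$(\Bl_0\A^r,E)$. Indeed, in the chart $x_1=e$, $x_i=e\xi_i$ for $i\geq2$, we
have
\[
\sum_{i=1}^rx_i\,\partial_{x_i}=e\,\partial_e,\qquad
x_1\,\partial_{x_i}=\partial_{\xi_i}\quad(i\geq2).
\]
By equivariance these fields lift to logarithmic vector fields on $M^*$. So the
map on logarithmic tangent spaces is surjective at every point of $M^*$. This
proves the lemma in the model case.

The general case is local on $X$. On a small neighbourhood $U$ of a point of
$Z$, trivialize $L$ and renumber the sections so that $s_1,\dots,s_r$ generate
$\I_Z$ and define a smooth morphism $U\to\A^r$. For $\alpha>r$ write
$s_\alpha=\sum_{i\leq r}c_{\alpha i}s_i$. The change of variables
\[
t'_{ji}=t_{ji}+\sum_{\alpha>r}t_{j\alpha}c_{\alpha i}\qquad(1\leq i,j\leq r)
\]
gives $H_j=\sum_{i\leq r}t'_{ji}s_i$. It identifies $U\times\A^{rq}$ with
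$(U\times_{\A^r}M_0)\times\A^{r(q-r)}$ in such a way that $Z_0$ and the $H_j$
are pulled back from $M_0$. Over $U$, the morphism $\rho$ is therefore the
projection
\[
\bigl(\Bl_{Z\cap U}U\times_{\Bl_0\A^r}M^*\bigr)\times\A^{r(q-r)}
\longrightarrow\Bl_{Z\cap U}U .
\]
Up to the affine factor this is a smooth base change of the model case, so it
is log smooth.

On a small neighbourhood $U$ of a point outside $Z$, some $s_\alpha$ is a unit,
and $H_1,\dots,H_r$ can replace $t_{1\alpha},\dots,t_{r\alpha}$ as coordinates.
Over $U$, the pair $(X^*,D^*)$ is then the product of $U$ with a smooth variety
carrying an snc divisor, and $\rho$ is the projection to $U$. This is again log
smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Special centres are realizable by Proposition~\ref{prop:special}. We prove that
plain centres $Z$ of codimension $r$ are realizable by descending induction on
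$r$, for all families $X$ at once.

If $r>n$, we shrink the parameter space so that $Z$ disappears. The resulting
family is an open subset of $\Bl_ZX\setminus E$, and its inclusion in $\Bl_ZX$
is semistable over $E$.

Let $2\leq r\leq n$, and assume the statement in all codimensions greater than
$r$. The projection $X_0\to X$ is an elementary modification.
Lemmas~\ref{lem:flag} and~\ref{lem:down} together give a tower from $X_0$ to
$X^*$, whose centres are special or plain of codimension at least $r+1$. By
Proposition~\ref{prop:tower}, applied with $r+1$ in place of $r$, some
elementary modification $Y\to X_0$ factors through a morphism $Y\to X^*$ which
is semistable over $D^*$. The divisor $\rho^*E$ is reduced, so
Lemmas~\ref{lem:logsmooth} and~\ref{lem:ss}(3) show that the composite
\[
Y\longrightarrow X^*\stackrel{\rho}{\longrightarrow}\Bl_ZX
\]
is semistable over $E$. Hence $Z$ is realizable.
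\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in characteristic
$0$}, Invent. Math. \textbf{139} (2000), 241--273.

\bibitem{ATW}
D.~Abramovich, M.~Temkin and J.~W\l odarczyk, \emph{Principalization of ideals
on toroidal orbifolds}, J. Eur. Math. Soc. \textbf{22} (2020), 3805--3866.

\bibitem{Bakhtary}
P.~Bakhtary, \emph{Sharp bounds and canonical blow-ups for toric
projectivization}, arXiv:2605.25013.

\bibitem{DCP}
C.~De Concini and C.~Procesi, \emph{Complete symmetric varieties II.
Intersection theory}, Adv. Stud. Pure Math. \textbf{6} (1985), 481--513.

\bibitem{Fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Goward}
R.~A. Goward, Jr., \emph{A simple algorithm for principalization of monomial
ideals}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4805--4812.

\bibitem{Hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

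\bibitem{Hironaka}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a
field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964),
109--326.

\bibitem{KA}
S.~L. Kleiman and A.~B. Altman, \emph{Bertini theorems for hypersurface
sections containing a subscheme}, Comm. Algebra \textbf{7} (1979), 775--790.

\bibitem{Kollar}
J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math.
Stud. \textbf{166}, Princeton University Press, 2007.

\bibitem{KV}
J.~Koll\'ar and C.~Voisin, \emph{Flat pushforwards of Chern classes and the
smoothability of cycles below the middle dimension}, Ann. of Math.
\textbf{200} (2024), 771--797.

\end{thebibliography}

\end{document}
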